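\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathbb V}
\newcommand{\He}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[$G$-closure for functionals depending on vector fields]{The $G$-closure problem for functionals depending on vector fields}
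\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given H\"ormander vector fields $X=(X_1,\dots,X_m)$ on $\R^n$ for which almost every point is regular, we characterize the quadratic functionals depending on $X$ that are $\Gamma$-limits of mixtures of given phases in given proportions. The characterization is pointwise and involves $X$ only through its tangent Carnot groups. It differs from the Euclidean one whenever $m<n$: in every nonabelian Carnot group, at every contrast and volume fraction, there are isotropic composites that conduct better than the Hashin--Shtrikman bound allows. Finally, we solve the problem explicitly over the class of all such families of $m\ge2$ vector fields. Every matrix strictly between the harmonic and the arithmetic mean of the phases is an effective matrix.
\end{abstract}
\maketitle

\section{Introduction}

The object of this paper is the set of all possible limits, as $h\to\infty$, of the functionals
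\begin{equation}\label{Fh}
F_h(u):=\int_\Om a_{\chi_h}Xu\cdot Xu\,dx,\qquad u\in W^{1,2}_X(\Om).
\end{equation}
Here $\Om\subset\R^n$ is bounded, open and connected, and $X=(X_1,\dots,X_m)$, $m\ge2$, is a family of smooth vector fields satisfying H\"ormander's condition in a neighborhood of $\overline\Om$. The \emph{phases} $A_1,\dots,A_L$ are fixed symmetric positive definite $m\times m$ matrices. A \emph{partition} is a measurable map $\chi$ with values in the canonical basis of $\R^L$, and $a_\chi:=A_k$ where $\chi=e_k$. The convex hull $\Sigma$ of this basis is the set of \emph{volume fractions}.

Let $X^T$ be the formal adjoint of $X$, let $H^1_{X,0}(\Om)$ be the closure of $C^\infty_c(\Om)$ in $W^{1,2}_X(\Om)$ and let $H^{-1}_X(\Om)$ be its dual. A sequence $(a_h)_h$ \emph{$H$-converges} to $A$ if, for every $g\in H^{-1}_X(\Om)$, the solutions $w_h,w\in H^1_{X,0}(\Om)$ of $X^T(a_hXw_h)=g=X^T(AXw)$ satisfy $w_h\wto w$ in $H^1_{X,0}(\Om)$ and $a_hXw_h\wto AXw$ in $L^2$. Maione, Pinamonti and Serra Cassano \cite{MPSC1}, \cite[Section 6]{MPSC2} proved that, along a subsequence, the functionals \eqref{Fh} $\Gamma$-converge to $\int_\Om AXu\cdot Xu\,dx$ and $(a_{\chi_h})_h$ $H$-converges to $A$, where $A(x)$ is symmetric and has the same ellipticity bounds as the phases. This leaves open which matrices $A$ actually occur, a question known in the theory of composites as the \emph{$G$-closure problem}.

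We need one structural condition on $X$.

\begin{defi}
A point $x$ is \emph{regular} if $X_1(x),\dots,X_m(x)$ are linearly independent and, for each $k$, the span of the commutators of length at most $k$ has constant dimension near $x$. We say that $X$ satisfies (REG) if a.e.\ point of $\Om$ is regular.
\end{defi}

Condition (REG) holds for equiregular structures and for all real analytic families that are linearly independent a.e. At a regular point $x$, the nilpotent approximation of $X$ is a Carnot group $\G_x$. All our Carnot groups come with a basis of the first layer, consisting of $m$ left-invariant fields and again denoted by $X$. We write $\av f_B$ for the mean value of $f$ on $B$.

\begin{defi}\label{defG}
Let $B$ be the unit ball of a Carnot group $\G$. A \emph{cell} consists of a partition $\chi$ of $B$ and of maps $u\in C^\infty_c(B;\R^m)$ and $J\in C_c^\infty(B;\R^{m\times m})$ with $X^TJ=0$. For $A$ symmetric and $\theta\in\Sigma$, its \emph{defect} is
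\[
\big\langle|a_\chi(I+Xu)-(A+J)|^2\big\rangle_B+|\av\chi_B-\theta|^2 .
\]
We let $D_\G(A,\theta)$ be the infimum of the defects of all cells, and
\[
G_\theta(\G):=\{A:\ D_\G(A,\theta)=0\}.
\]
\end{defi}

We use balls rather than periodic cells because a Carnot group need not contain a lattice. Our first result reduces the $G$-closure problem to the tangent groups.

\begin{teo}\label{local}
Let $X$ satisfy (REG), let $\theta:\Om\to\Sigma$ be measurable and let $A$ be a measurable field of symmetric matrices. The following are equivalent:
\begin{itemize}
\item[(i)] there are partitions $\chi_h$ of $\Om$ such that $\chi_h\to\theta$ weakly$^*$ in $L^\infty$ and $(a_{\chi_h})_h$ $H$-converges to $A$;
\item[(ii)] $A(x)\in G_{\theta(x)}(\G_x)$ for a.e.\ $x\in\Om$.
\end{itemize}
\end{teo}

The usual blow-up argument does not give (i)$\Rightarrow$(ii). The difference between $X$ and its nilpotent approximation contains derivatives that the energy does not control, and the microstructure may be arbitrarily finer than the scale of the blow-up. A change of variables does not help either, since the Carnot--Carath\'eodory space need not be locally bi-Lipschitz to its tangents \cite{LOW} (see also \cite{LY}). We overcome this by a nonlinear G\aa rding inequality, proved one frequency band at a time (Theorem \ref{garding}).

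The second result shows that the answer does depend on the group. Consider two phases $\alpha I$ and $\beta I$, $0<\alpha<\beta$, and identify $\theta$ with the proportion of the first one. The isotropic matrices in $G_\theta(\R^m)$ are the $\sigma I$ with $\sigma_-\le\sigma\le\sigma_+$, where the \emph{Hashin--Shtrikman values} \cite{HS} are defined by
\begin{equation}\label{HS}
\begin{split}
\frac1{\sigma_++(m-1)\beta}&=\frac\theta{\alpha+(m-1)\beta}+\frac{1-\theta}{m\beta},\\
\frac1{\sigma_-+(m-1)\alpha}&=\frac\theta{m\alpha}+\frac{1-\theta}{\beta+(m-1)\alpha}.
\end{split}
\end{equation}

\begin{teo}\label{beyond}
Let $\G$ be a nonabelian Carnot group, $0<\alpha<\beta$ and $0<\theta<1$. Then $G_\theta(\R^m)\subset G_\theta(\G)$, and $\sigma I\in G_\theta(\G)$ for some $\sigma>\sigma_+$.
\end{teo}

Thus, under (REG), the Hashin--Shtrikman bounds hold for $X$ if and only if $m=n$. In the Heisenberg groups $\He^s$ we give explicit bounds that replace them. We also show that the lower value $\sigma_-$ remains the optimal bound if $s\ge2$ and is violated if $s=1$ (Theorem \ref{heis}).

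The third result solves the problem when the vector fields may be chosen as well. Let $\F_{m,s}$ be the free Carnot group of step $s$ with $m$ generators, and let
\[
\underline A_\theta:=\Big(\sum_k\theta_kA_k^{-1}\Big)^{-1},\qquad \overline A_\theta:=\sum_k\theta_kA_k .
\]

\begin{teo}\label{universal}
For any phases $A_1,\dots,A_L$ and any $\theta\in\Sigma$, the sets $G_\theta(\F_{m,s})$ increase with $s$, and their union $G_\theta^\infty$ contains $G_\theta(\G)$ for every $\G$. Moreover,
\[
\overline{G_\theta^\infty}=\{A:\ \underline A_\theta\le A\le\overline A_\theta\},\qquad
G_\theta^\infty\supset\{A:\ \underline A_\theta<A<\overline A_\theta\}.
\]
\end{teo}

So the elementary Voigt--Reuss bounds are the only closed constraint valid for all H\"ormander families. For instance, an isotropic composite can be arbitrarily close to the harmonic mean, or to the arithmetic mean, in all directions at once. Theorem \ref{universal} comes from a statement on compensated compactness, whose validity for general vector fields was left open in \cite{MPSC2}. The div--curl lemma was later established in \cite{MPV}. We prove that it is the only relation of this kind shared by all Carnot groups (Theorem \ref{divcurl}).

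Let us compare these results with the literature. For the Euclidean gradient, Theorem \ref{local} goes back to Tartar \cite{Ta}, Lurie and Cherkaev \cite{LC} and unpublished work of Dal Maso and Kohn (see \cite[Chapter 2]{Al}); nonlinear versions are in \cite{Ra,BB}. The set $G_\theta(\R^m)$ for two isotropic phases was found in \cite{LC,Ta}. For vector fields, periodic homogenization is treated in \cite{BMT,FT,DDMM}, among others. The compactness theory of \cite{BFTT,MPSC1,MPSC2} has been extended to monotone operators \cite{MPV}, to linearly dependent fields \cite{Ve} and to varying fields \cite{MPVe}. We know of no earlier result on the $G$-closure problem in this setting. Viewing a $G$-closure as a quasiconvex hull under differential constraints is a classical idea (see \cite{Mi} and, for the general framework, \cite{FM}). Linear estimates were transferred from nilpotent groups to vector fields in \cite{RS,HN}. We treat only quadratic functionals and smooth fields, and we do not compute the whole set $G_\theta(\G)$ for any fixed nonabelian $\G$.

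The paper is organized as follows. Section \ref{sec2} introduces quasiconvexity in Carnot groups. Section \ref{sec3} contains the G\aa rding inequality, and Section \ref{sec4} the proof of Theorem \ref{local}. In Section \ref{sec5} we prove Theorem \ref{beyond} and discuss Heisenberg groups. In Section \ref{sec6} we prove Theorem \ref{universal}.

\section{Functional setting}\label{sec2}

We write $\|\cdot\|$ for $L^2$ norms and $\T:=\R/\mathbb Z$. If $u$ takes values in $\R^N$, then $Xu$ is the $m\times N$ matrix whose columns are the $X$-gradients of its components. The operator $X^TF=-\sum_i(X_i+\operatorname{div}X_i)F_i$ acts on matrices column by column. Unless otherwise stated, balls $B(x,r)$ refer to the Carnot--Carath\'eodory distance.

Carnot groups are written in exponential coordinates, with Lebesgue measure, dilations $\delta_\rho$ and homogeneous dimension $Q$. For a function $\eta$ we put $\eta_\rho:=\eta\circ\delta_{1/\rho}$. We call $\G$ a \emph{quotient} of $\F$ if there is a homomorphism $\pi:\F\to\G$ that maps each $X_i$ to $X_i$. The group $\R^m$ is a quotient of every $\G$, and $\G$ is a quotient of $\F_{m,s}$ for large $s$.

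We use the following known facts.
\begin{itemize}
\item[(P1)] \cite{NSW,Je} For small balls centered in $\overline\Om$, and for all balls of a Carnot group, Lebesgue measure is doubling and
\[
\int_{B}|\varphi-\av\varphi_{B}|^2\le Cr^2\int_{B}|X\varphi|^2,\qquad B=B(x,r).
\]
The embeddings $H^1_{X,0}(\Om)\subset L^2(\Om)$ and $W^{1,2}_X(\Om)\subset L^2_{\rm loc}(\Om)$ are compact (see \cite[Section 2]{MPSC2}).
\item[(P2)] \cite{RS} Let $Z$ be a H\"ormander family on a torus and $\Lambda:=(1+Z^TZ)^{1/2}$. Then $\Lambda$ has discrete spectrum and smooth eigenfunctions. For each integer $k\ge0$, the norms $\|\Lambda^k\varphi\|$ and $\sum_{|\alpha|\le k}\|Z^\alpha\varphi\|$ are equivalent, where $Z^\alpha$ runs over the products of $|\alpha|$ fields of the family.
\item[(P3)] \cite{Be,DM} Let $x_0$ be regular. Complete $X$ by commutators to a frame $X_1,\dots,X_n$ adapted to the filtration by length, let $w_k$ be the length of $X_k$, and set
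\[
\Phi_{x,r}(y):=\exp\Big(\sum_kr^{w_k}y_kX_k\Big)(x).
\]
As $(x,r)\to(x_0,0)$, the pull-backs of $rX_1,\dots,rX_m$ by $\Phi_{x,r}$ converge in $C^\infty_{\rm loc}(\R^n)$ to the generators of $\G_{x_0}$. The Jacobian of $\Phi_{x,r}$, divided by its value at $0$, tends to $1$ locally uniformly. For each $\gamma>0$, the ball $B(x,r)$ eventually lies between the images of the balls $B(0,1\pm\gamma)$ of $\G_{x_0}$.
\end{itemize}

Fix integers $N,L$ and let $\V:=\R^{m\times N}\times\R^{m\times N}\times\R^L$, with elements $(E,J,\ell)$. We call $\ell$ the \emph{free} component.

\begin{defi}
In a Carnot group $\G$, let $\cE$ be the closure of $\{X\varphi:\varphi\in C_c^\infty(\G)\}$ in $L^2(\G;\R^m)$ and let $\cJ:=\cE^\perp=\{F\in L^2:X^TF=0\}$. We set
\[
\cA(\G):=\cE^N\times\cJ^N\times L^2(\G;\R^L)\subset L^2(\G;\V).
\]
A \emph{test field} is a field $(Xu,J,\ell)$ with $u,J,\ell\in C_c^\infty$, $X^TJ=0$ and $\int\ell=0$. It is a test field \emph{in} $B$ if $u,J,\ell$ are supported in $B$.
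\end{defi}

Test fields have zero integral. For $J$ this follows from $X_ix_j=\delta_{ij}$, $i,j\le m$.

\begin{lem}\label{dense}
{\rm(i)} Test fields are dense in $\cA(\G)$.

{\rm(ii)} If $F_h\wto0$ in $L^2_{\rm loc}(\G;\R^m)$, $X^TF_h=0$ and $\eta\in C_c^\infty(\G)$, then $\dist(\eta F_h,\cJ)\to0$.
\end{lem}

\begin{proof}
If $X^TF=0$, $\eta\in C_c^\infty(B)$ and $\varphi$ is smooth, then
\begin{equation}\label{cut}
\int\eta F\cdot X\varphi=-\int(\varphi-\av\varphi_B)\,X\eta\cdot F .
\end{equation}
Together with (P1), this gives (ii).

In (i), only the components in $\cJ$ need an argument. Let $F\in\cJ$, and let $\eta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$. By \eqref{cut} and (P1), the projection of $\eta_\rho F$ on the closure of $\{X\varphi:\varphi\in C^\infty(\G)\}$ in $L^2(B(0,2\rho);\R^m)$ has norm at most $C\|F\|_{L^2(\G\setminus B(0,\rho))}$. Subtracting it and extending by zero, we get compactly supported elements of $\cJ$ that converge to $F$. Mollification by left translations preserves $\cJ$.
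\end{proof}

Let $\cR$ be the class of functions $R:\V\to\R$ with $R(0)=0$ and $|R(\xi)-R(\xi')|\le C(|\xi|+|\xi'|)|\xi-\xi'|$. For such functions
\begin{equation}\label{Rlip}
\Big|\int R(v)-\int R(w)\Big|\le C(\|v\|+\|w\|)\|v-w\| .
\end{equation}
If $W:\V\to\R$ has Lipschitz gradient, we put
\[
R_\zeta(\xi):=W(\zeta+\xi)-W(\zeta)-DW(\zeta)\cdot\xi .
\]
Then $R_\zeta\in\cR$ uniformly in $\zeta$, and
\begin{equation}\label{Rbase}
|R_\zeta(\xi)-R_{\zeta'}(\xi)|\le C|\zeta-\zeta'||\xi| .
\end{equation}

\begin{defi}
A function $W$ is \emph{$\G$-quasiconvex} if it has Lipschitz gradient and $\int_\G R_\zeta(v)\ge0$ for all $\zeta\in\V$ and $v\in\cA(\G)$.
\end{defi}

The regularity required here is automatic for semiconcave functions, as in the Euclidean case \cite{BKK}.

\begin{lem}\label{semi}
Assume that $W-|\cdot|^2$ is concave and that $\int(W(\zeta+v)-W(\zeta))\ge0$ for every $\zeta$ and every test field $v$. Then $W$ is $\G$-quasiconvex.
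\end{lem}

\begin{proof}
The values of test fields span $\V$. This is clear for $E$ and $\ell$. For $J$, apply Lemma \ref{dense} to $F_h=e\sin(h\sum_{i\le m}\nu_ix_i)$, where $e$ is any unit vector and $0\ne\nu\perp e$. Hence there are finitely many test fields with $\sum_i\int v_i\otimes v_i\ge I$.

Any mollification $\widetilde W$ of $W$ satisfies the hypotheses of the lemma. Thus $\int D^2\widetilde W(\zeta)v_i\cdot v_i\ge0$, and the nonnegative matrix $2I-D^2\widetilde W(\zeta)$ has trace at most $2\sum_i\|v_i\|^2$. So $DW$ is Lipschitz. We conclude by Lemma \ref{dense}(i) and \eqref{Rlip}.
\end{proof}

\begin{prop}\label{envelope}
Let $K\subset\V$ be closed and nonempty, and let $B$ be the unit ball of $\G$. Then
\[
W_\G(\zeta):=\inf\big\{\av{\dist^2(\zeta+v,K)}_B:\ v\text{ is a test field in }B\big\}
\]
is the largest $\G$-quasiconvex function below $\dist^2(\cdot,K)$.
\end{prop}

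\begin{proof}
Since $\dist^2(\cdot,K)-|\cdot|^2$ is concave and $\av v_B=0$, the function $W_\G-|\cdot|^2$ is concave. In particular, $W_\G$ is continuous. By translation and dilation, $B$ may be replaced by any ball.

Let $v$ be a test field in a ball $B$. Cover $B$, up to measure $\eps$, by finitely many disjoint balls $B_i\subset B$ on which $|v-v(x_i)|<\eps$. Add to $v$, in each $B_i$, a test field that is optimal up to $\eps$ for $W_\G(\zeta+v(x_i))$. Since $\dist(\cdot,K)$ is $1$-Lipschitz, letting $\eps\to0$ gives $W_\G(\zeta)\le\av{W_\G(\zeta+v)}_B$. So Lemma \ref{semi} applies. Maximality is immediate from the definition.
\end{proof}

We close this section with a way of moving fields to larger groups, in the spirit of transference \cite{CW}. Given a smooth $p:\G\to\R^m$, consider on $\G\times\T$ the divergence-free vector fields
\[
V_i:=X_i+p_i(x)\partial_z,\qquad i=1,\dots,m.
\]
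We say that $\F$ \emph{lifts} $V$ if $\G$ is a quotient of $\F$ and $X\tau=p\circ\pi$ for some $\tau\in C^\infty(\F)$.

If $p$ is a polynomial, then $\F_{m,s}$ lifts $V$ for large $s$. Indeed, if $z$ is given a large weight, each $V_i$ lowers the weighted degree of polynomials on $\G\times\R$. Hence the complete fields $V_i$ generate a nilpotent Lie algebra. By \cite{Pa} they are induced by a right action of some $\F_{m,s}$ on $\G\times\R$, and $(\pi,\tau)$ is the orbit map of the origin.

\begin{prop}\label{lift}
Assume that $\F$ lifts $V$. Let $w=(Vu,J,\ell)\in L^2(\G\times\T;\V)$ have compact support, with $u\in C_c^\infty$ and $V^TJ=0$. Given finitely many $R_1,\dots,R_k\in\cR$, there are $v_h\in\cA(\F)$ such that
\[
\int_\F R_i(v_h)\to\int_{\G\times\T}R_i(w),\qquad i=1,\dots,k.
\]
\end{prop}

\begin{proof}
Let $\mathbf R:=(R_1,\dots,R_k)$ and let $\mathcal C$ be the closure of $\{\int\mathbf R(v):v\in\cA(\F)\}$. Dilating test fields and adding translates with disjoint supports, we see that $\mathcal C$ is a convex cone. We must show that it contains $\int\mathbf R(w)$.

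Write points of $\F$ as $g=(x,y)$ in graded linear coordinates in which $\pi(g)=x$. Let $Q'$ be the homogeneous dimension of $\F$. For $t\in\T$ put $w_t(g):=w(\pi(g),\tau(g)+t)$, and define $u_t,J_t,\ell_t$ in the same way. The submersion $(g,t)\mapsto(\pi(g),\tau(g)+t)$ maps $X_i$ to $V_i$. Hence $w_t=(Xu_t,J_t,\ell_t)$ and $X^TJ_t=0$ for a.e.\ $t$. If $\eta\in C^\infty_c(\F)$, integrating first in $t$ gives, as $\rho\to\infty$,
\begin{equation}\label{liftlim}
\rho^{Q-Q'}\int_\T\int_\F\mathbf R(\eta_\rho w_t)\,dg\,dt\to\int\!\!\int_{\G\times\T}\mathbf R\big(\eta(0,y)w\big)\,dx\,dz\,dy .
\end{equation}
We claim that
\begin{equation}\label{liftdist}
\rho^{Q-Q'}\int_\T\dist^2(\eta_\rho w_t,\cA(\F))\,dt\to0 .
\end{equation}
By \eqref{Rlip}, the limit in \eqref{liftlim} then belongs to $\mathcal C$. It remains to let $\eta(0,\cdot)$ tend in $L^2$ to the characteristic function of a set of measure one.

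For the gradient components, \eqref{liftdist} follows from $|X\eta_\rho|\le C/\rho$. For the others, let $w$ be supported in $D\times\T$, with $D$ compact, and let $S:=\pi^{-1}(D)$. Then $|S\cap B(g,T)|\le CT^{Q'-Q}$ for all $g$ and $T$. Given $\varphi\in C_c^\infty(\F)$, let $\varphi^T(g):=\int\varphi(g')k^T(g'^{-1}g)\,dg'$, where $k^T$ is a mollifier at scale $T$. We have $\|\varphi-\varphi^T\|\le CT\|X\varphi\|$. Since $\int Xk^T=0$, (P1) gives $|X\varphi^T(g)|^2\le C\av{|X\varphi|^2}_{B(g,T)}$, so that $\|X\varphi^T\|_{L^2(S)}\le CT^{-Q/2}\|X\varphi\|$. Splitting $\varphi=(\varphi-\varphi^T)+\varphi^T$ in $\int F\cdot X\varphi$, we get
\[
\dist(F,\cJ)\le CT\|X^TF\|+CT^{-Q/2}\|F\|
\]
for every $F$ supported in $S$. Apply this to the columns of $\eta_\rho J_t$, with $T=\sqrt\rho$, to obtain \eqref{liftdist}.
\end{proof}

\begin{cor}\label{quot}
If $\G$ is a quotient of $\F$, then every $\F$-quasiconvex function is $\G$-quasiconvex. In particular, $W_\F\le W_\G$.
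\end{cor}

\begin{proof}
Apply Proposition \ref{lift} with $p=0$ to a test field on $\G$.
\end{proof}

\section{A G\aa rding inequality for functionals depending on vector fields}\label{sec3}

In this section we show that quasiconvexity on the tangent group controls oscillations near a regular point, at all small scales at once.

\begin{teo}\label{garding}
Let $x_0\in\Om$ be regular, let $W$ be $\G_{x_0}$-quasiconvex and let $\delta>0$. There is a neighborhood $U\Subset\Om$ of $x_0$ with the following property. Let $u_h,J_h,\ell_h$ vanish outside $U$. Assume that $u_h\to0$ and $v_h:=(Xu_h,J_h,\ell_h)\wto0$ in $L^2(\Om)$, and that $X^TJ_h$ is bounded in $L^2(\Om)$. Then, for every $\zeta\in\V$,
\[
\liminf_{h\to\infty}\int_U\big(R_\zeta(v_h)+\delta|v_h|^2\big)\,dx\ge0 .
\]
\end{teo}

\begin{proof}
The proof has five steps.

\medskip\noindent{\bf 1st step.} We fix the setting. Let $\G:=\G_{x_0}$ have step $s$ and generators $Y_1,\dots,Y_m$. Regard a neighborhood of $x_0$ as a subset of a flat torus. Cut off the fields $X_i$, keeping their names, and add multiples of the coordinate fields that vanish near $x_0$. This gives a H\"ormander family $Z$ on the torus which reduces to $X$ in a neighborhood $U_0$ of $x_0$. Let $\Lambda$ be as in (P2) and $\|\varphi\|_k:=\|\Lambda^k\varphi\|$. By (P2) and duality,
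\begin{equation}\label{scale}
\|X_i\varphi\|_k+\|X_i^T\varphi\|_k\le C_k\|\varphi\|_{k+1}\qquad\text{for all }k\in\mathbb Z.
\end{equation}

Fix an integer $q\ge16$ and $\gamma\in(0,1/2)$. For $x$ near $x_0$, use $\Phi_{x,1}$ to identify a neighborhood of $x$ with a neighborhood of $0$ in $\G$, and let $\mu$ be the Haar measure with density $1$ at $x$. By (P3), there is a neighborhood $U_1\Subset U_0$ of $x_0$ such that, for $x\in U_1$ and small $r$, the following holds on $\Phi_{x,r}(\{|y|<3\})$. The density of $\mu$ differs from $1$ by at most $\gamma$, and for smooth $\varphi$
\begin{equation}\label{XY}
r|(X_i-Y_i)\varphi|+r|(X_i^T+Y_i)\varphi|\le\gamma\sum_{|\alpha|\le s}|(rX)^\alpha\varphi| .
\end{equation}
Here we used that each $\partial_{y_k}$ is a combination, with bounded coefficients, of commutators of $rX$ of length at most $s$.

Choose a neighborhood $U\Subset U_1$ of $x_0$ and a smooth function $0\le\omega\le1$ with $\omega=0$ on $U$ and $\omega=1$ outside $U_1$. Below, $C$ does not depend on $q,\gamma,U_1,\zeta,h$, while $C_q$ may depend on $q$ but not on the others. We omit the index $h$, and $o(1)$ refers to $h\to\infty$.

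\medskip\noindent{\bf 2nd step.} We split $v$ into well separated frequency bands. Let $f:=(\Lambda u,J,\ell)$, so that $\|f\|^2=\|v\|^2+o(1)$ and $f\wto0$. Since the spectrum of $\Lambda$ is discrete, the part of $f$ with spectrum below a suitable threshold, diverging with $h$, tends to zero. Group the intervals $[q^{2k},q^{2k+2})$ according to $k$ modulo $q$. One of the $q$ groups carries at most $\|f\|^2/q$ of the squared norm. We discard this group and the low frequencies, and we are left with bands
\[
[\lambda_j,\,q^{-2}\lambda_{j+1}),\qquad\lambda_{j+1}=q^{2q}\lambda_j,\quad j\ge1,
\]
where $\lambda_1\to\infty$ as $h\to\infty$.

Let $f_j,u_j,J_j,\ell_j$ be the spectral projections of $f,u,J,\ell$ on the $j$-th band, taken componentwise. They are smooth. Set
\[
v_j:=(Xu_j,J_j,\ell_j),\qquad S_j:=\sum_{i<j}v_i,\qquad S:=\sum_iv_i .
\]
Then $\|v_j\|\le\|f_j\|$ and
\begin{equation}\label{vS}
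\|v-S\|\le q^{-1/2}\|f\|+o(1).
\end{equation}
By \eqref{scale},
\begin{equation}\label{bands}
\|u_j\|+\|v_j\|_{-1}\le C\lambda_j^{-1}\|f_j\|,\qquad\|v_j\|_1\le Cq^{-2}\lambda_{j+1}\|f_j\| .
\end{equation}
Also $\|S_j\|_1^2\le C\sum_{i<j}\|f_i\|_1^2$. Hence $\sigma_j:=\lambda_j^{-1}\|S_j\|_1$ satisfies
\begin{equation}\label{sigma}
\sum_j\sigma_j^2\le Cq^{-4}\|f\|^2 .
\end{equation}

We claim that $\tau_j:=\|X^TJ_j\|_{-1}+\|\omega v_j\|$ satisfies
\begin{equation}\label{tau}
\sum_j\tau_j^2\le Cq^{-1}\|f\|^2+o(1).
\end{equation}
Let $T$ be either of the bounded operators $v\mapsto\Lambda^{-1}X^TJ$ and $v\mapsto\omega v$. By hypothesis $\|Tv\|=o(1)$. The operator $T^*T$ is $X\Lambda^{-2}X^T$ or multiplication by $\omega^2$. In both cases $\|T^*Tv_i\|_1\le Cq^{-2}\lambda_{i+1}\|f_i\|$, as soon as $\lambda_1\ge\sup|Z\omega|$. Thus, for $i<j$,
\[
\Big|\int Tv_i\cdot Tv_j\Big|\le\|T^*Tv_i\|_1\|v_j\|_{-1}\le Cq^{-2}\frac{\lambda_{i+1}}{\lambda_j}\|f_i\|\|f_j\| .
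\]
It follows that $\sum_j\|Tv_j\|^2\le\|TS\|^2+Cq^{-2}\|f\|^2$, and \eqref{vS} gives \eqref{tau}.

\medskip\noindent{\bf 3rd step.} We localize one band by cutting at a well chosen radius, a standard device in metric geometry (compare \cite{LN}). Fix $j$ and let
\[
r:=q/\lambda_j,\qquad\eps:=q^{-1/4}.
\]
By (P1) and (P3), there are finitely many $x_k\in U_1$ such that the sets $\Phi_{x_k,r}(\{|y|<1\})$ cover $U_1$, while the sets $O_k:=\Phi_{x_k,r}(\{|y|<3\})$ lie in balls $B_k:=B(x_k,Cr)$ with overlap at most $C$. Let $\rho_k:=|\Phi_{x_k,r}^{-1}|$ on $O_k$ and $\rho_k:=3$ elsewhere. Fix a smooth $0\le\psi\le1$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $t\in[1,2]$ put
\[
\eta_k:=\psi\Big(\frac{\rho_k-t}\eps\Big)\prod_{i<k}\psi\Big(\frac{t-\rho_i}\eps\Big).
\]
The sets $\{\eta_k\ne0\}$ are disjoint and $|X^\alpha\eta_k|\le C_\alpha(\eps r)^{-|\alpha|}$. Moreover, $\sum_k\eta_k=1$ at every point of $U_1$ where $|\rho_i-t|\ge\eps$ for all $i$. Averaging in $t$, we find a value for which
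\[
\Big\|v_j-\sum_k\eta_kv_j\Big\|^2\le\tau_j^2+C\eps\|f_j\|^2 .
\]
Let $\zeta_k:=\zeta+\av{S_j}_{B_k}$. By (P1), $\sum_k\int_{B_k}|\zeta+S_j-\zeta_k|^2\le Cq^2\sigma_j^2$. Therefore \eqref{Rlip} and \eqref{Rbase} give
\begin{equation}\label{loc}
\int R_{\zeta+S_j}(v_j)\ge\sum_k\int R_{\zeta_k}(\eta_kv_j)-C\|f_j\|\big(\tau_j+q^{-1/8}\|f_j\|+q\sigma_j\big).
\end{equation}

\medskip\noindent{\bf 4th step.} We regard $\eta_kv_j$ as a field on $\G$, through the chart at $x_k$, and estimate its distance $d_k$ from $\cA(\G)$ in $L^2(\mu)$. We claim that
\begin{equation}\label{dk}
\sum_kd_k^2\le Cq^{1/2}\tau_j^2+(Cq^{-1}+C_q\gamma^2)\|f_j\|^2 .
\end{equation}

For the gradient components, write
\[
\eta_kXu_j-Y(\eta_ku_j)=-X\eta_k\otimes u_j+(X-Y)(\eta_ku_j).
\]
By \eqref{bands}, the first term contributes at most $C(\eps q)^{-2}\|f_j\|^2$ to the sum. On the $j$-th band we have $q\le r\Lambda\le q^{2q+1}$. So, by \eqref{XY} and \eqref{scale}, the second term contributes at most $C_q\gamma^2\|f_j\|^2$.

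Now let $F$ be a column of $J_j$, and put $b:=\Lambda^{-2}X^TF$ and $c_i:=\Lambda^{-2}F_i$. Then $\|b\|_1\le\tau_j$ and $\|c_i\|_1\le\lambda_j^{-1}\|f_j\|$. Since $\Lambda^2=1+X^TX$ on $U_0$, the Leibniz rule gives $X^T(\eta_kF-G_k)=g_k$, where
\begin{align*}
G_k&:=\eta_kXb-\sum_i(X_i\eta_k)Xc_i,\\
g_k&:=\eta_kb+X\eta_k\cdot Xb-\sum_i\big((X_i\eta_k)c_i+X(X_i\eta_k)\cdot Xc_i\big).
\end{align*}
By the bounds on $\eta_k$ and the bounded overlap,
\[
\sum_k\big(\|G_k\|^2+r^2\|g_k\|^2\big)\le C\eps^{-2}\tau_j^2+C(\eps^2q)^{-2}\|f_j\|^2 .
\]
The field $F^k:=\eta_kF-G_k$ is supported in a ball of $\G$ of radius $Cr$. By the Poincar\'e inequality in $\G$ and \eqref{XY},
\[
\dist(F^k,\cJ)\le Cr\Big\|\sum_iY_iF^k_i\Big\|\le Cr\|g_k\|+C\gamma\sum_{|\alpha|\le s}\|(rX)^\alpha F^k\| .
\]
By \eqref{scale}, $\|b\|_l\le C_l\|F\|_{l-1}$ and $\|c_i\|_l\le\|F\|_{l-2}$ for every $l$. Since $F$ has spectrum in the $j$-th band, it follows that $\sum_k\|(rX)^\alpha F^k\|^2\le C_q\|f_j\|^2$ for $|\alpha|\le s$. This proves \eqref{dk}.

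\medskip\noindent{\bf 5th step.} Apply the quasiconvexity of $W$ to the orthogonal projection of $\eta_kv_j$ on $\cA(\G)$. With \eqref{Rlip}, this gives
\[
\int R_{\zeta_k}(\eta_kv_j)\,dx\ge-Cd_k\|\eta_kv_j\|-C\gamma\|\eta_kv_j\|^2 .
\]
Insert this in \eqref{loc} and sum over $k$ and $j$. By \eqref{dk}, \eqref{sigma} and \eqref{tau},
\[
\sum_j\int R_{\zeta+S_j}(v_j)\ge-(Cq^{-1/8}+C_q\gamma)\|f\|^2-o(1).
\]
Finally, by telescoping,
\[
\int R_\zeta(S)=\sum_j\int R_{\zeta+S_j}(v_j)+\sum_j\int\big(DW(\zeta+S_j)-DW(\zeta)\big)\cdot v_j .
\]
Since $DW$ is Lipschitz, the last sum is bounded in absolute value by
\[
C\sum_j\|S_j\|_1\|v_j\|_{-1}\le C\sum_j\sigma_j\|f_j\|\le Cq^{-2}\|f\|^2 .
\]
By \eqref{vS} we obtain $\int R_\zeta(v)\ge-(Cq^{-1/8}+C_q\gamma)\|v\|^2-o(1)$. It suffices to choose first $q$ large and then $\gamma$ small.
\end{proof}

\section{Local characterization of \texorpdfstring{$H$}{H}-limits}\label{sec4}

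From now on $W_\G$ is the function of Proposition \ref{envelope} for $N=m$ and
\[
K:=\{(E,A_kE,e_k):\ E\in\R^{m\times m},\ 1\le k\le L\}.
\]

\begin{lem}\label{cells}
There is a constant $C$, depending only on the phases, such that:
\begin{itemize}
\item[(i)] $W_\G(I,A,\theta)\le D_\G(A,\theta)\le CW_\G(I,A,\theta)$;
\item[(ii)] if a cell has defect at most $1$, then $|A|+\av{|Xu|^2+|J|^2}_B\le C$;
\item[(iii)] if $A\in G_\theta(\G)$, then $\underline A_\theta\le A\le\overline A_\theta$, and $W_\G(E,AE,\theta)=0$ for all $E\in\R^{m\times m}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Given a cell, let $\ell$ approximate $\chi-\av\chi_B$. Conversely, given a test field $v$, let $\chi(x)$ be the last component of a nearest point of $K$ to $(I,A,\theta)+v(x)$.

(ii) Let $a:=a_\chi$ and $E:=I+Xu$. We have
\begin{equation}\label{means}
\av E_B=I,\qquad\av{A+J}_B=A,\qquad\av{E^T(A+J)}_B=A .
\end{equation}
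With $y^2:=\av{|E|^2}_B$, the second identity gives $|A|\le Cy+1$ and the third gives $y^2\le C(|A|+y)$.

(iii) Along cells whose defect tends to zero, both $\av{aE}_B$ and $\av{E^TaE}_B$ tend to $A$. Hence the nonnegative matrices $\av{(E-E')^Ta(E-E')}_B$ tend to $\overline A_\theta-A$ if $E'=I$, and to $A-\underline A_\theta$ if $E'=a^{-1}\underline A_\theta$. For the last assertion, multiply $Xu$ and $J$ on the right by a constant matrix.
\end{proof}

By (i) and Corollary \ref{quot},
\begin{equation}\label{mono}
G_\theta(\G)\subset G_\theta(\F)\quad\text{if $\G$ is a quotient of $\F$.}
\end{equation}

We will use Tartar's oscillating test functions. Let $(a_h)_h$ $H$-converge to $A$, let $\varphi\in C_c^\infty(\Om)$ and let $w_h\in H^1_{X,0}(\Om)$ solve
\begin{equation}\label{wh}
X^T(a_hXw_h)=X^T(AX\varphi).
\end{equation}
Then $w_h\to\varphi$ in $L^2(\Om)$. Testing \eqref{wh} with $\psi w_h$, where $0\le\psi\in C_c^\infty(\Om)$, we get $\int\psi\,a_hXw_h\cdot Xw_h\to\int\psi\,AX\varphi\cdot X\varphi$. Thus
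\begin{equation}\label{energy}
\limsup_{h\to\infty}\int\psi|Xw_h|^2\le C\int\psi|X\varphi|^2,
\end{equation}
with $C$ depending only on the ellipticity bounds.

\begin{proof}[Proof of Theorem \ref{local}, {\rm(i)$\Rightarrow$(ii)}]
Let $x_0$ be a regular point and a Lebesgue point of $A$ and $\theta$. Choose $\varphi\in C_c^\infty(\Om;\R^m)$ with $X\varphi(x_0)=I$, and let $w_h$ solve \eqref{wh} componentwise, with $a_h=a_{\chi_h}$. Then
\[
z_h:=(Xw_h,a_hXw_h,\chi_h)\wto z:=(X\varphi,AX\varphi,\theta),
\]
and $z_h$ takes values in $K$. By \eqref{energy}, $\limsup_h\int_F|z_h-z|^2\le C|F|$ for every compact $F\subset\Om$.

Let $\zeta:=z(x_0)$, $W:=W_{\G_{x_0}}$ and $\delta>0$, and let $U$ be given by Theorem \ref{garding}. Let $B\subset U$ be a Euclidean ball centered at $x_0$. Choose $\eta\in C_c^\infty(B)$, $0\le\eta\le1$, equal to $1$ on a concentric ball of measure $(1-\delta)|B|$. The fields
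\[
v_h:=\big(X(\eta(w_h-\varphi)),\ \eta(a_hXw_h-AX\varphi),\ \eta(\chi_h-\theta)\big)
\]
satisfy the hypotheses of Theorem \ref{garding}, by \eqref{wh}, and $v_h-\eta(z_h-z)\to0$ in $L^2$. Since $\int v_h\to0$ and $W(\zeta+v_h)\le|\zeta+v_h-z_h|^2$, we find
\[
W(\zeta)\le\limsup_{h\to\infty}\av{W(\zeta+v_h)+\delta|v_h|^2}_B\le2\av{|z-\zeta|^2}_B+C\delta .
\]
Shrinking $B$ and then letting $\delta\to0$ gives $W(I,A(x_0),\theta(x_0))=0$. Lemma \ref{cells}(i) concludes the proof.
\end{proof}

The implication (ii)$\Rightarrow$(i) is the case $d=0$ of the next result.

\begin{prop}\label{constr}
Let $X$ satisfy (REG), let $0\le d\le1/2$, and let $A,\theta$ be measurable with $D_{\G_x}(A(x),\theta(x))\le d$ a.e.\ in $\Om$. Then there are partitions $\chi_h$ with a weak$^*$ limit $\theta'$ such that $(a_{\chi_h})_h$ has an $H$-limit $A'$ and
\[
|A'-A|+|\theta'-\theta|\le C\sqrt d\quad\text{a.e.\ in }\Om,
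\]
where $C$ depends only on the phases.
\end{prop}

\begin{proof}
By Lemma \ref{cells}(ii), $A$ is bounded. Fix $h\ge2$. Let $x$ be a regular point at which the hypothesis holds and which is a Lebesgue point of $A$ and $\theta$ for the balls $B(x,r)$. Choose a cell in $\G_x$ with defect less than $d+1/h$ for $(A(x),\theta(x))$, and extend its partition by $e_1$. Transport it to $B=B(x,r)$ by composing $(\chi,ru,J)$ with $\Phi_{x,r}^{-1}$, and denote the result again by $(\chi,u,J)$.

By (P3), for all sufficiently small $r<1/h$, the maps $u$ and $J$ are supported in $B\subset\Om$ and
\begin{gather*}
\sup|u|+r\sup|X^TJ|+|\av J_B|\le1/h,\qquad\av{|Xu|^2+|J|^2}_B\le C,\\
\av{|a_\chi(I+Xu)-A-J|^2}_B+|\av{\chi-\theta}_B|^2\le d+1/h .
\end{gather*}
By Vitali's theorem, finitely many disjoint balls of this kind cover $\Om$ up to measure $1/h$. Define $(\chi_h,u_h,J_h)$ as above in these balls and as $(e_1,0,0)$ elsewhere.

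Then $u_h\wto0$ in $H^1_{X,0}$ and $J_h\wto0$ in $L^2$. Since $X^TJ_h$ has zero integral on each ball, (P1) gives $X^TJ_h\to0$ in $H^{-1}_X(\Om)$. Let $a_h:=a_{\chi_h}$ and $\mathsf e_h:=a_h(I+Xu_h)-A-J_h$. For $0\le\psi\in C_c^\infty(\Om)$ we have $\limsup_h\int\psi|\mathsf e_h|^2\le d\int\psi$. Pass to a subsequence for which $\theta'$ and $A'$ exist. Clearly $|\theta'-\theta|\le\sqrt d$.

Let $w_h$ solve \eqref{wh} with $A'$ in place of $A$. Testing this equation with $\psi u_h$ shows that $(Xu_h)^Ta_hXw_h\to0$ in distributions. Pairing $X^TJ_h$ with $\psi w_h$ shows that $J_h^TXw_h\to0$ in distributions. Hence
\[
\mathsf e_h^TXw_h\to(A'-A)X\varphi\quad\text{in distributions.}
\]
By \eqref{energy}, the Cauchy--Schwarz inequality and differentiation, $|(A'-A)X\varphi|\le C\sqrt d\,|X\varphi|$ a.e. Let $\varphi$ run over a countable family of cut-off linear functions. Since $X_1,\dots,X_m$ are a.e.\ independent, we obtain $|A'-A|\le C\sqrt d$.
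\end{proof}

\begin{cor}\label{stab}
If $D_\G(A,\theta)=d\le1/2$, there are $\theta'\in\Sigma$ and $A'\in G_{\theta'}(\G)$ with $|A'-A|+|\theta'-\theta|\le C\sqrt d$, where $C$ does not depend on $\G$.
\end{cor}

\begin{proof}
Apply Proposition \ref{constr} and Theorem \ref{local} in a ball of $\G$.
\end{proof}

\section{Mixtures of two isotropic phases in Carnot groups}\label{sec5}

\subsection{Reiterated homogenization}

We first show, for arbitrary phases, that periodic mixtures of composites are composites. If $\Gamma$ is a lattice in a Carnot group $\G'$, we write $\av\cdot$ for the mean on $\Gamma\backslash\G'$. The homogenized matrix of a periodic $a$ is $a_{\rm hom}:=\av{a(I+Xu)}$, where $u$ is a periodic solution of $X^T(a(I+Xu))=0$.

\begin{lem}\label{reit}
Let $\G'$ be a quotient of $\G$ with a lattice. Let $a,\theta$ be periodic and measurable on $\G'$, with $a(x)\in G_{\theta(x)}(\G)$ a.e. Then $a_{\rm hom}\in G_{\av\theta}(\G)$.
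\end{lem}

\begin{proof}
Let $\zeta:=(I,a_{\rm hom},\av\theta)$ and $v:=(I+Xu,a(I+Xu),\theta)-\zeta$. By Lemma \ref{cells}(iii), $W:=W_\G$ vanishes at $\zeta+v(x)$ for a.e.\ $x$. Since $\av v=0$, we have $v\circ\delta_h\wto0$. By Lemma \ref{dense}(ii), the distance of $\eta\,(v\circ\delta_h)$ from $\cA(\G')$ tends to zero for every $\eta\in C_c^\infty(\G')$. By Corollary \ref{quot}, $W$ is $\G'$-quasiconvex, so
\[
0\le\lim_{h\to\infty}\int R_\zeta\big(\eta\,(v\circ\delta_h)\big)=\int\av{R_\zeta(\eta(x)v)}\,dx .
\]
Letting $\eta$ tend to the characteristic function of a ball gives $W(\zeta)\le\av{W(\zeta+v)}=0$.
\end{proof}

Taking $\G'=\R^m$, we may form laminates of composites in any $\G$. We recall three elementary facts on Euclidean laminates (see \cite[Chapters 1 and 2]{Al} and \cite{Ta}).
\begin{itemize}
\item[(L1)] Let $J_i=B_iE_i$, $i=1,2$, where the columns of $E_1-E_2$ are parallel to $\nu$ and those of $J_1-J_2$ are orthogonal to $\nu$. The laminate $B$ of $B_1,B_2$ with normal $\nu$ and proportions $\rho,1-\rho$ maps $E:=\rho E_1+(1-\rho)E_2$ to $\rho J_1+(1-\rho)J_2$. If $B_1$ is changed by a small symmetric matrix $P$, then $E^TBE$ changes by $\rho E_1^TPE_1+O(|P|^2)$, by the minimum principle for $B$.
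\item[(L2)] Let $\beta I-B$ be definite, $0<\rho<1$, $M\ge0$ and $\tr M=1$. Laminating $B$ successively with $\beta I$, one obtains a matrix $B^*$ that contains $B$ in proportion $\rho$ and satisfies
\[
\rho\beta(\beta I-B^*)^{-1}=\beta(\beta I-B)^{-1}-(1-\rho)M .
\]
\item[(L3)] Lamination with normal $e_1$ averages
\[
\Psi(B):=\big(1/B_{11},\ B_{1j}/B_{11},\ B_{ij}-B_{i1}B_{1j}/B_{11}\big)_{2\le i\le j\le m}.
\]
The map $\Psi$ is a homeomorphism of the positive definite matrices onto an open convex set.
\end{itemize}

\subsection{Composites beyond the Hashin--Shtrikman bounds}

In the rest of this section the phases are $\alpha I$ and $\beta I$, and $\theta$ is the proportion of $\alpha I$. Let $\Delta:=X^TX$. In the next statement we allow either order between $\alpha$ and $\beta$, and $\sigma(\theta)$ denotes the solution of the first equation in \eqref{HS}.

\begin{prop}\label{pert}
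Let $\alpha\ne\beta$ be positive and $0<\theta<1$. Then $\sigma(\theta)I\in G_\theta(\G)$. Suppose moreover that a quotient of $\G$ with a lattice carries a smooth real periodic function $f$ such that
\[
\av f=0,\qquad\av{f^2}=1,\qquad t:=\sum_i\av{X_if\,\Delta^{-1}X_if}\ne1 .
\]
Then $\sigma^*I\in G_\theta(\G)$ for some $\sigma^*$ with $(\sigma^*-\sigma(\theta))(1-t)>0$.
\end{prop}

\begin{proof}
\noindent{\bf 1st step.} We parametrize the classical optimal laminates. For a diagonal matrix $S\ge0$ with $\tr S\le1$, put
\[
E(S):=I-\frac{\beta-\alpha}\beta S,\qquad J(S):=\alpha I+(\beta-\alpha)\big((\tr S)I-S\big)
\]
and $A(S):=J(S)E(S)^{-1}$. Then $A(0)=\alpha I$, and $A(S)=\beta I$ if $\tr S=1$. The maps $E$ and $J$ are affine, and two matrices $S$ that differ only in the $k$-th entry give fields as in (L1), with $\nu=e_k$. By induction on the number of nonzero entries, $A(S)\in G_{1-\tr S}(\G)$. A direct computation gives $A(\frac{1-\theta}mI)=\sigma(\theta)I$. This proves the first assertion.

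\medskip\noindent{\bf 2nd step.} We perturb a composite with a small proportion $\theta_1>0$ of $\alpha I$. For small $\delta$, let $B_\delta$ be the homogenized matrix of $\sigma(\theta_1+\delta f)I$. By Lemma \ref{reit}, $B_\delta\in G_{\theta_1}(\G)$. Let $\sigma,\sigma',\sigma''$ be evaluated at $\theta_1$, and put $\Gamma_{ij}:=\av{X_if\,\Delta^{-1}X_jf}$. The corrector is $u_j=\delta(\sigma'/\sigma)\Delta^{-1}X_jf+O(\delta^2)$ in the energy norm. Also $\sigma''=2\sigma'^2/(\sigma+(m-1)\beta)$, by \eqref{HS}. Hence
\[
B_\delta=\sigma I+\delta^2P+O(\delta^3),\qquad P:=\sigma'^2\Big(\frac I{\sigma+(m-1)\beta}-\frac\Gamma\sigma\Big).
\]
We have $\sigma'\ne0$, $\tr\Gamma=t$, and $\sigma\to\beta$ as $\theta_1\to0$. So we can fix $\theta_1<\theta$ such that $(1-t)\tr P>0$.

\medskip\noindent{\bf 3rd step.} We carry the perturbation to a volume fraction $\theta_2\in(\theta,1)$. For $0\le k\le m$, let $S_k$ have its first $k$ diagonal entries equal to $(1-\theta_1)/m$ and the others equal to $(1-\theta_2)/m$. Let $S_k'$ be obtained from $S_k$ by setting the $k$-th entry to zero. By (L1), $A(S_{k-1})$ is a laminate of $A(S_k)$, in proportion $(1-\theta_2)/(1-\theta_1)$, and of $A(S_k')$.

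Thus $m$ laminations lead from $A(S_m)=\sigma(\theta_1)I$ to $A(S_0)=\sigma(\theta_2)I$. Perform the same laminations starting from $B_\delta$. Since $E(S_0)$ and $E(S_m)$ are nonzero multiples of $I$, (L1) shows that the result is
\[
A_\delta=\sigma(\theta_2)I+c\,\delta^2P+O(\delta^3)\in G_{\theta_2}(\G),\qquad c>0 .
\]

\medskip\noindent{\bf 4th step.} We restore isotropy. Apply (L2) to $A_\delta$ with $\rho=\theta/\theta_2$. Choose $M$ of trace one so that $(1-\rho)M$ and $\beta(\beta I-A_\delta)^{-1}$ have the same traceless part. For small $\delta$ we have $M\ge0$. We obtain $\sigma^*I\in G_\theta(\G)$, where
\[
\frac{\rho m\beta}{\beta-\sigma^*}=\beta\tr(\beta I-A_\delta)^{-1}-(1-\rho).
\]
By \eqref{HS}, $\theta\big(\frac{m\beta}{\beta-\sigma(\theta)}-1\big)$ does not depend on $\theta$. Hence $\sigma^*=\sigma(\theta)$ when $\delta=0$. For small $\delta\ne0$, the difference $\sigma^*-\sigma(\theta)$ has the sign of $\tr P$.
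\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
The inclusion is a case of \eqref{mono}. Since $\G$ is nonabelian, it has a quotient $\G'$ of step two whose second layer is spanned by one commutator $T=[X_k,X_l]$. As a group, $\G'$ is the product of a Heisenberg group and a vector space. So it has a lattice $\Gamma$, and $T$ generates a circle action on $\Gamma\backslash\G'$.

Let $\mathcal H\ne\{0\}$ be an eigenspace of $T$ in $L^2(\Gamma\backslash\G';\mathbb C)$ with nonzero eigenvalue. The operator $\Delta$ has discrete spectrum, and the fields $X_i$ commute with $T$. Let $\mu>0$ be the least eigenvalue of $\Delta$ on $\mathcal H$, with eigenspace $\mathcal H_0$. For $f\in\mathcal H_0$,
\[
\sum_i\av{\overline{X_if}\,\Delta^{-1}X_if}\le\mu^{-1}\sum_i\av{|X_if|^2}=\av{|f|^2},
\]
with equality only if every $X_if$ belongs to $\mathcal H_0$. If equality held for all $f$, the commutator $T$ would have zero trace on the finite dimensional space $\mathcal H_0$. This is impossible, since $T$ is a nonzero multiple of the identity there.

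So the inequality is strict for some $f$. The functions $f$ and $\bar f$ belong to orthogonal eigenspaces of $T$. Hence a multiple of $\operatorname{Re}f$ satisfies the hypotheses of Proposition \ref{pert} with $t<1$.
\end{proof}

\subsection{Bounds in Heisenberg groups}

In $\He^s$ we have $m=2s$, and the only nontrivial commutators are $[X_j,X_{s+j}]=T$, $1\le j\le s$.

\begin{teo}\label{heis}
Let $0<\alpha<\beta$ and $0<\theta<1$. Put $t_-:=s/(s+2)$, and $t_+:=7/5$ if $s=1$, $t_+:=1$ if $s\ge2$. Every $A\in G_\theta(\He^s)$ satisfies
\begin{align}
(1-\theta)\tr(A-\alpha I)^{-1}&\le\frac m{\beta-\alpha}+t_+\frac\theta\alpha,\label{low}\\
\theta\tr(\beta I-A)^{-1}&\le\frac m{\beta-\alpha}-t_-\frac{1-\theta}\beta.\label{up}
\end{align}
The least $\sigma$ with $\sigma I\in G_\theta(\He^s)$ equals $\sigma_-$ if $s\ge2$, and is smaller than $\sigma_-$ if $s=1$.
\end{teo}

With $t_\pm=1$ these are the Euclidean bounds of \cite{LC,Ta}, which for $A=\sigma I$ read $\sigma_-\le\sigma\le\sigma_+$.

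\begin{proof}
In a Schr\"odinger representation (see \cite{Fo}) we have, up to scaling, $X_j=\partial_{y_j}$ and $X_{s+j}=\pm iy_j$. Then $\Delta=2k+s$ on the Hermite functions of degree $k$. With $b_j:=(y_j+\partial_{y_j})/\sqrt2$,
\[
\sum_iX_i^T\Delta^{-1}X_i=\sum_j\big(b_j\Delta^{-1}b_j^*+b_j^*\Delta^{-1}b_j\big).
\]
In degree $0$ this operator equals $s/(s+2)$. In degree $k\ge1$ it equals
\[
\frac{k+s}{2k+s+2}+\frac k{2k+s-2}=1-\frac{2(s-2)}{(2k+s)^2-4}.
\]
All these numbers lie in $[t_-,t_+]$. Let $\Pi=X\Delta^{-1}X^T$ be the projection on $\cE$. Plancherel's formula gives $t_-\|f\|^2\le\sum_i\|\Pi(fe_i)\|^2\le t_+\|f\|^2$. By duality,
\begin{equation}\label{trace}
\|\tr E\|^2\le t_+\|E\|^2\ \text{ on }\cE^m,\qquad\|\tr J\|^2\le(m-t_-)\|J\|^2\ \text{ on }\cJ^m .
\end{equation}

We now follow the classical argument. By Lemma \ref{cells}(iii), $\bar E:=(A-\alpha I)^{-1}$ exists. Take cells whose defects tend to zero, let $\chi'$ be the characteristic function of the phase $\beta I$, and set
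\[
E:=(I+Xu)\bar E,\qquad y:=(1-\theta)\tr\bar E-\frac m{\beta-\alpha}.
\]
By \eqref{means}, $(\beta-\alpha)\av{\chi'E}_B\to I$ and
\[
\alpha\av{|E-\bar E|^2}_B+(\beta-\alpha)\av{\chi'|E|^2}_B\to\tr\bar E .
\]
Jensen's inequality on $\{\chi'=1\}$ gives $\limsup\av{|E-\bar E|^2}_B\le y/(\alpha(1-\theta))$. The covariance of $\chi'$ and $\tr E$ tends to $-y$. So the Cauchy--Schwarz inequality and \eqref{trace} give $y^2\le t_+\theta y/\alpha$, which implies \eqref{low}.

Exchange the roles of $I+Xu$ and $(A+J)A^{-1}$, and replace $(A,\alpha,\beta,\theta,t_+)$ by $(A^{-1},\beta^{-1},\alpha^{-1},1-\theta,m-t_-)$. The same computation gives \eqref{up}, because $(A^{-1}-\beta^{-1}I)^{-1}=\beta^2(\beta I-A)^{-1}-\beta I$.

Finally, apply Proposition \ref{pert} with the two phases exchanged. It gives $\sigma_-I\in G_\theta(\He^s)$, which is optimal for $s\ge2$ by \eqref{low}. For $s=1$, the space $\mathcal H$ in the previous proof is a multiple of a Schr\"odinger representation. The real part of a vector of degree $1$ has $t=7/5$, and we obtain $\sigma^*<\sigma_-$.
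\end{proof}

\section{Compensated compactness and \texorpdfstring{$G$}{G}-closure in groups of large step}\label{sec6}

Every $(E,J,\ell)\in\cA(\G)$ satisfies the div--curl relation $\int E^TJ=0$. We now show that no other relation holds in all groups. Here $N$ and $L$ are again arbitrary.

\begin{teo}\label{divcurl}
A function $W:\V\to\R$ with Lipschitz gradient is $\G$-quasiconvex for every Carnot group $\G$ with $m$ generators if and only if
\[
W(\zeta)\le\int_\T W(\zeta+v(z))\,dz
\]
for all $\zeta\in\V$ and all $v=(E,J,\ell)\in L^2(\T;\V)$ with $\int v=0$ and $\int E^TJ=0$.
\end{teo}

In particular, a function of $E\in\R^{m\times N}$ alone is quasiconvex in all these groups only if it is convex. The proof adds a variable $z$ that changes slowly along the vector fields. It rests on the following lemma.

\begin{lem}\label{magn}
Let $B$ be a ball of $\G$, or the unit cube of $\G=\R^m$. Let $0\ne p\in C_c^\infty(B;\R^m)$ satisfy $X^Tp=0$, and let $\psi$ be a real trigonometric polynomial on $\T$ with zero mean. There are $C,\lambda_0>0$ with the following property.

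Let $D$ be a finite union of disjoint left translates of $B$. Copy $p$ on each of them, and denote by $[\,\cdot\,]$ the operation of averaging on each of them. Let $0<\lambda<\lambda_0$, let $\tilde p$ be smooth with $|\tilde p-p|\le\lambda$ on $D$, and let $V:=X+\lambda\tilde p\,\partial_z$. If $F\in C_c^\infty(\G;\R^m)$ vanishes a.e.\ outside $D$, there is a field $\widetilde F$ on $\G\times\T$, vanishing outside $D\times\T$, such that $V^T\widetilde F=0$ and
\begin{equation}\label{magnest}
\|\widetilde F-\psi F\|\le C\big(\lambda\|F\|+\lambda^{-1}\|X^TF\|+\|[F\cdot p]\|\big).
\end{equation}
\end{lem}

\begin{proof}
All norms are taken on $D$. Let $k\ne0$ be a frequency of $\psi$ and $\kappa:=2\pi k\lambda$. On the $k$-th Fourier mode in $z$, the family $V$ acts as $V_\kappa\varphi:=X\varphi+i\kappa\tilde p\varphi$. Write
\[
V_\kappa\varphi=\big(X\varphi+i\kappa p[\varphi]\big)+i\kappa p(\varphi-[\varphi])+i\kappa(\tilde p-p)\varphi .
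\]
The two terms in the first bracket are orthogonal, since $X^Tp=0$. By the Poincar\'e inequality, $\|\varphi-[\varphi]\|\le C\|X\varphi\|$. Hence, for small $\lambda$,
\[
\|X\varphi\|+\lambda\|\varphi\|\le C\|V_\kappa\varphi\| .
\]
Moreover, for $\varphi$ smooth on $\G$,
\[
\int F\cdot V_\kappa\varphi=\int\varphi X^TF+i\kappa\int\Big([F\cdot p]\varphi+F\cdot p\,(\varphi-[\varphi])+F\cdot(\tilde p-p)\varphi\Big).
\]
This is bounded by $\|V_\kappa\varphi\|$ times the right-hand side of \eqref{magnest}. Sum over the frequencies of $\psi$. The projection of $\psi F$ on the closure of $\{V\varphi:\varphi\in C^\infty(\G\times\T)\}$ in $L^2(D\times\T;\R^m)$ then satisfies the bound \eqref{magnest}. Subtracting it from $\psi F$ gives $\widetilde F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{divcurl}]
The condition is sufficient, because a test field in a ball has the same distribution as some $v$ as in the statement. To prove necessity, fix $\zeta$ and let $R:=R_\zeta$.

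For $0\le k\le N$, let $\cA_k(\G)$ be the set of all $(E,J,\ell)\in L^2(\G;\V)$ such that the columns $E_1,\dots,E_k$ belong to $\cE$, $J\in\cJ^N$ and $\int E^TJ=0$. Consider the statement
\begin{equation}\tag{$P_k$}
\int R(v)\ge0\quad\text{for every $\G$ and every }v\in\cA_k(\G).
\end{equation}
Our hypothesis gives $(P_N)$. We remove the constraints in three steps.

\medskip\noindent{\bf 1st step.} Say that fields $v_h$, defined on possibly different groups, \emph{approximate} $v$ if $\int R'(v_h)\to\int R'(v)$ whenever $R'$ is $R$, $|\cdot|^2$, or an entry of $E^TJ$ or $J^TJ$. Suppose that $v$ satisfies $\int E^TJ=0$ and that the columns of $J$ are linearly independent in $L^2$. Subtract from each column of $E_h$ its projection on the span of the columns of $J_h$. The Gram matrices of $J_h$ have an invertible limit, so this changes $v_h$ by $o(1)$ in $L^2$. It achieves $\int E_h^TJ_h=0$ and, if $J_h\in\cJ^N$, it does not change the columns that belong to $\cE$. We call this operation \emph{correction}.

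\medskip\noindent{\bf 2nd step.} We show that $(P_k)$ implies $(P_{k-1})$. Fix $\eps>0$ and let $\Theta\ge0$ be the least constant such that
\begin{equation}\label{Theta}
\int R(v)+\eps\|v\|^2+\Theta\dist^2(E_k,\cE)\ge0
\end{equation}
for every $\G$ and every $v\in\cA_{k-1}(\G)$. Replacing $E_k$ by its projection on $\cE$ and using $(P_k)$ and \eqref{Rlip}, we see that $\Theta$ is finite. We will prove \eqref{Theta} with $\Theta/2$ in place of $\Theta$. Then $\Theta=0$, and $(P_{k-1})$ follows as $\eps\to0$.

Let $v\in\cA_{k-1}(\G)$. Since $\cJ$ is infinite dimensional, a small perturbation of $J$, orthogonal to the columns of $E$, makes the columns of $J$ independent. By Lemma \ref{dense}(i) and correction, we may further assume that
\[
E_a=Xu_a\quad(a<k),\qquad E_k=Xu_k+\mathsf n,\qquad X^T\mathsf n=0,
\]
where $v,u_a,u_k,\mathsf n\in C_c^\infty$. Then $\dist(E_k,\cE)=\|\mathsf n\|$, and $\mathsf n$ is orthogonal to the columns of $J$. We may suppose that $\mathsf n\ne0$.

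Let $v',v''$ be left translates of $v$ such that the translates of all these functions have disjoint supports inside one ball $B$. Put $v^\pm:=(v'\pm v'')/2$, and define $u_a^\pm,\mathsf n^\pm,J^\pm$ in the same way. Let $p:=\mathsf n^-$. For small $\lambda$ let $\rho:=\lambda^{-2}$, and let $D\subset B(0,\rho)$ be the union of $M\ge c\rho^Q$ disjoint translates of $B$. Copy all these functions on each translate, and extend them by zero.

Let $\psi_0:=1$ on $[0,1/2)$ and $\psi_0:=-1$ on $[1/2,1)$. For each $z$, the field $v^++\psi_0(z)v^-$ consists of $M$ disjoint copies of $v$. Thus
\begin{equation}\label{half}
\int_{\G\times\T}R'(v^++\psi_0v^-)=M\int_\G R'(v)\quad(R'\in\cR),\qquad\|\mathsf n^+\|^2=\frac M2\|\mathsf n\|^2 .
\end{equation}
Let $\psi$ be a trigonometric polynomial with zero mean, close to $\psi_0$ in $L^2$, and let $\phi$ be a periodic primitive of $\psi$. Choose a polynomial $\tilde p$ with $|\tilde p-p|\le\lambda$ on $B(0,2\rho)$, and put $V:=X+\lambda\tilde p\,\partial_z$. Let $\eta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,1)$.

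We modify $v^++\psi v^-$ into a field $w$ as follows.
\begin{itemize}
\item For $a<k$, the $a$-th column of $E$ is replaced by $V(u_a^++\psi u_a^-)$.
\item The $k$-th column is replaced by $V(u_k^++\psi u_k^-+\lambda^{-1}\eta_\rho\phi)+\mathsf n^+$.
\item For each column $F$ of $J^-$, the term $\psi F$ is replaced by the field $\widetilde F$ of Lemma \ref{magn}.
\end{itemize}
In the second item, $V(\lambda^{-1}\eta_\rho\phi)=\psi\mathsf n^-+O(\lambda)$ on $B(0,2\rho)$. In the third, $X^TF=0$ and $[F\cdot p]=0$. Therefore
\[
\|w-(v^++\psi v^-)\|\le C\lambda\sqrt M,
\]
with $C$ independent of $\lambda$.

Since $\tilde p$ is a polynomial, some free group lifts $V$. Apply Proposition \ref{lift}, treating $\mathsf n^+$ and the last $N-k$ columns of $E$ as additional free components. Then dilate so as to divide all integrals by $M$. Let $\lambda\to0$ and then $\psi\to\psi_0$. By \eqref{half}, and after correction, we obtain groups $\G_h$ and fields $v_h\in\cA_{k-1}(\G_h)$ that approximate $v$ and satisfy
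\[
\limsup_{h\to\infty}\dist^2(E_{h,k},\cE)\le\tfrac12\|\mathsf n\|^2 .
\]
Writing \eqref{Theta} for $v_h$ and passing to the limit gives \eqref{Theta} for $v$ with constant $\Theta/2$.

\medskip\noindent{\bf 3rd step.} We deduce the theorem from $(P_0)$. Let $v\in L^2(\T;\V)$ be as in the statement. As before, we may assume that the columns of $J$ are independent. Let $B$ be the unit cube of $\R^m$. Since $m\ge2$, there is a divergence-free $0\ne p\in C_c^\infty(B;\R^m)$, and it has zero mean. Let $\eta\in C_c^\infty(B)$, let $\rho=\lambda^{-2}$ be an integer, and let $D$ be the union of the unit cubes that tile $(0,\rho)^m$. Choose a polynomial $\tilde p$ and define $V$ as in Lemma \ref{magn}.

For $F=\eta_\rho e_i$ we have $\|X^TF\|+\|[F\cdot p]\|\le C\rho^{m/2-1}$. So the right-hand side of \eqref{magnest} is at most $C\lambda\rho^{m/2}$. Let $\hat J$ be a trigonometric polynomial with zero mean that is close to $J$. Applying Lemma \ref{magn} to each entry of $\hat J$, we find a compactly supported $\widetilde J$ with
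\[
V^T\widetilde J=0,\qquad\|\widetilde J-\eta_\rho\hat J\|\le C\lambda\rho^{m/2}.
\]
Apply Proposition \ref{lift} to $(\eta_\rho E,\widetilde J,\eta_\rho\ell)$, treating $E$ as free, and dilate so as to divide all integrals by $\rho^m$. Let $\lambda\to0$, and then let $\hat J\to J$ and $\eta\to1$ in $L^2$. After correction, we obtain fields in $\cA_0(\G_h)$ that approximate $v$. By $(P_0)$, $\int_\T R(v)\ge0$. Since $\int v=0$, this is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
The monotonicity statements follow from \eqref{mono}. By Lemma \ref{cells}(iii), every element of $\overline{G^\infty_\theta}$ lies between $\underline A:=\underline A_\theta$ and $\overline A:=\overline A_\theta$. Conversely, let $\underline A\le A\le\overline A$. Discarding the absent phases, we may assume that all $\theta_k$ are positive.

\medskip\noindent{\bf 1st step.} We construct fields on $\T$ that satisfy the div--curl relation. Put $H:=\overline A-\underline A$ and $P:=\overline A-A$, so that $0\le P\le H$. Let $H^+$ be the pseudoinverse of $H$, and $T:=H^+P$. Then $HT=P$ and $T^THT=PH^+P\le P$. Choose $S$ with $S^T\overline AS=P-PH^+P$.

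Let $\chi$ be a partition of $\T$ with mean $\theta$, and $a:=a_\chi$. Let $\psi_0:\T\to\{-1,1\}$ have zero mean on each phase, and set
\[
E:=I-(I-a^{-1}\underline A)T+\psi_0S .
\]
Then $\int E=I$, $\int aE=\overline A-HT=A$, and
\[
\int E^TaE=\overline A-2P+PH^+P+S^T\overline AS=A .
\]
Thus $v:=(E-I,\,aE-A,\,\chi-\theta)$ satisfies the conditions of Theorem \ref{divcurl}, and $(I,A,\theta)+v$ takes values in $K$.

\medskip\noindent{\bf 2nd step.} By Corollary \ref{quot}, the functions $W_{\F_{m,s}}$ decrease to a function $W_\infty\ge0$ that vanishes on $K$. For each $\G$, they satisfy the hypotheses of Lemma \ref{semi} when $s$ is large, and these hypotheses pass to the limit. So $W_\infty$ is quasiconvex in every group. Theorem \ref{divcurl} and the first step give $W_\infty(I,A,\theta)=0$. By Lemma \ref{cells}(i) and Corollary \ref{stab}, there are $\theta^s\to\theta$ and $A^s\in G_{\theta^s}(\F_{m,s})$ with $A^s\to A$.

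\medskip\noindent{\bf 3rd step.} By Lemma \ref{reit} and (L3), the set
\[
\{(\Psi(B),\theta'):\ \theta'\in\Sigma,\ B\in G_{\theta'}(\F_{m,s})\}
\]
is convex. It contains the pure phases, so it projects onto $\Sigma$. Since all $\theta_k$ are positive, we can write $\theta=(1-t_s)\theta^s+t_s\tilde\theta^s$ with $\tilde\theta^s\in\Sigma$ and $t_s\to0$. Laminating $A^s$ with any element of $G_{\tilde\theta^s}(\F_{m,s})$, we obtain elements of $G_\theta(\F_{m,s})$ that converge to $A$. This identifies $\overline{G_\theta^\infty}$.

Finally, $\Psi(G_\theta^\infty)$ is an increasing union of convex sets. Hence it is convex and contains the interior of its closure. That interior contains the open set $\Psi(\{A:\underline A<A<\overline A\})$, which completes the proof.
\end{proof}

\end{document}
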